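# Optimal concentration for additive functionals of multivariate diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time integrals of polynomially growing functions of an ergodic, possibly nonreversible diffusion on $\mathbb R^d$, under the radial drift condition of Aeckerle-Willems, Strauch and Trottner. We determine the exact order of the $L^p$ norm for every $p\ge2$ and every time $t>0$. This lowers the exponent in their main theorem by at least one, to its optimal value. We then prove a nonasymptotic tail inequality whose Gaussian and stretched-exponential constants are both optimal, the latter in closed form. Matching lower bounds give the logarithmic tail asymptotics from moderate to large deviations, including the transition between them.

## 1. Results

### 1.1 Setting

Let $X$ be the weak solution of $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$ in $\mathbb R^d$. We assume that $b$ and $\sigma$ are locally Hölder continuous, and that $a=\sigma\sigma^\top$ is bounded and positive definite at every point. Put $a_*(x)=\langle a(x)x,x\rangle/|x|^2$. Throughout, there are $q<1$ and $r,\lambda>0$ such that, as $|x|\to\infty$,

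$$\limsup |x|^{q-1}\langle b(x),x\rangle\le -r,\qquad \limsup a_*(x)\le\lambda. \tag{A}$$

There is no growth condition on $b$. For lower bounds we also use one of

$$\liminf |x|^{q-1}\langle b(x),x\rangle>-\infty,\qquad \liminf a_*(x)>0, \tag{B}$$

$$|x|^{q-1}\langle b(x),x\rangle\to-r,\qquad a_*(x)\to\lambda. \tag{C}$$

All three hold for $a=\lambda\,\mathrm{Id}$ and $b(x)=-rx(1+|x|^2)^{-(1+q)/2}+b_\perp(x)$, where $b_\perp$ is any locally Hölder field with $\langle b_\perp(x),x\rangle=0$.

Let $\mu$ be the invariant law and $\|\cdot\|_p$ the norm of $L^p(\mathbb P^\mu)$. Fix $\eta\ge0$ and set

$$\mathcal F_\eta=\{h-\mu(h): h\text{ measurable},\ |h(x)|\le1+|x|^\eta\},$$

$$S_t=\int_0^tf(X_s)\,ds,\qquad S_t^*=\max_{s\le t}|S_s|,\qquad \sigma_f^2=\lim_{t\to\infty}\frac{\|S_t\|_2^2}{t}.$$

The behaviour of $S_t$ depends on the sign of
$$m=\eta+2q.$$

### 1.2 Previous results

Aeckerle-Willems, Strauch and Trottner [1, Theorem 3.2] assume in addition $q\ge-1$, uniform ellipticity and $|b(x)|\lesssim1+|x|^{q'}$. For $f\in\mathcal F_\eta$ they prove

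$$\|t^{-1/2}S_t\|_p\le C\,p^{\frac12+\frac{\eta+q'+q+1}{1-q_+}}. \tag{1}$$

Their Remark 3.6 asks for an improvement, since better rates were known for bounded $f$ [6] and for $d=1$, $q=0$ [3]. The other relevant results that I know of are as follows.

* **Bernstein inequalities.** These hold under functional inequalities or resolvent bounds [10, 20]. They give exponential tails, which fail in general when $m>0$ (see Theorem 3).
* **Stretched-exponential bounds in discrete time.** Merlevède, Peligrad and Rio [15] and Adamczak and Bednorz [2] bound tails by Gaussian and stretched-exponential terms; see also [13]. In [2] the Gaussian constant is nearly optimal for strongly aperiodic chains. For $q\ge0$ and $m>0$, the index in [15] agrees with our $\alpha$ below, so in that range the order of our bound (14) is within reach of these methods. They do not identify the stretched-exponential constant.
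* **Large deviations.** Bazhba, Blanchet, Laeven and Zwart [4] find the logarithmic asymptotics for deviations proportional to $t$. They take $d=1$, constant $\sigma$, $b(x)=-\operatorname{sgn}(x)|x|^{-q}$ with $-1\le q<0$, and the observable $|x|^\eta$ with $m>0$. Their constant is given by a variational problem. See also [8].
* **Physical predictions.** For the Ornstein–Uhlenbeck process, the optimal path and the transition from the Gaussian regime were derived nonrigorously in [17, 14, 18].

### 1.3 New results

For $p\ge2$ and $t>0$, define

$$\Phi(p,t)=\min(t,\sqrt{pt})+\max_{1\le R\le p^{1/(1-q)}}R^\eta\min(t,\,pR^{2q}).$$

**Theorem 1 (exact order of all moments).**

(a) Under (A), there is $C$ such that $\|S_t^*\|_p\le C\,\Phi(p,t)$ for all $f\in\mathcal F_\eta$, $p\ge2$ and $t>0$.

(b) Assume (A) and (B), and let $f\in\mathcal F_\eta$ satisfy $\liminf_{|x|\to\infty}f(x)/|x|^\eta>0$. Then there is $c>0$ such that $\|S_t\|_p\ge c\,\Phi(p,t)$ for all $p\ge2$ and $t>0$.

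The centred version of $|x|^\eta\mathbf 1_{\{|x|>1\}}$ always qualifies in (b). Put $t_p=p^{(1+q)/(1-q)}$. Maximising $\min(tR^\eta,pR^m)$ over $R$ gives

$$\Phi(p,t)\asymp\begin{cases}
t\,p^{\eta/(1-q)}, & t\le t_p,\\
\sqrt{pt}+p^{(1+q+\eta)/(1-q)}, & m>0,\ t\ge t_p,\\
t\,(p/t)^{\eta/(2|q|)}, & m\le0,\ t_p<t<p,\\
\sqrt{pt}, & m\le0,\ t\ge p.
\end{cases} \tag{2}$$

Since $\sup_t\min(t,s)/\sqrt t=\sqrt s$, Theorem 1 gives the optimal form of (1).

**Corollary.** Under (A),
$$\sup_{t>0}\ \sup_{f\in\mathcal F_\eta}\|t^{-1/2}S_t^*\|_p\le C\,p^{\frac12+\frac{(\eta+q)_+}{1-q}}.$$
Under (A) and (B), the reverse inequality holds with another constant, even with $S_t$ in place of $S_t^*$.

The exponent is always at least $1$ smaller than in (1). For quadratic functions of an Ornstein–Uhlenbeck process it drops from $7/2$ to $1$.

Next we identify the constants in the exponent of the tail. For $m>0$ and $\ell>0$, put

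$$\alpha=\frac{1-q}{1+q+\eta}\in(0,1),\qquad I=\int_0^1\frac{s^{\eta+q}\,ds}{\sqrt{1-s^m}}=\frac1m\,\mathrm B\Big(\frac{1+q+\eta}{m},\frac12\Big),$$

$$\kappa=\frac{rI}{\alpha\lambda}\Big(\frac{r}{2\ell I}\Big)^{\alpha},\qquad J_v(z,t)=\min_{0\le y\le z}\Big\{\frac{(z-y)^2}{2vt}+\kappa y^\alpha\Big\}.$$

**Theorem 2 (sharp constants).** Assume (A). Let $g\ge0$ be measurable and locally bounded, with $\limsup_{|x|\to\infty} g(x)/|x|^\eta\le\ell$. For each $\varepsilon\in(0,1)$ there is $C$ such that the following holds for all $t>0$ and all $f$ with $\mu(f)=0$ and $|f|\le g$.

(a) If $m\le0$, then for all $u\ge1$,
$$\mathbb P^\mu\Big(S_t^*\ge\sqrt{2(\sigma_f^2+\varepsilon)tu}+Cu\Big)\le Ce^{-u}.$$

(b) If $m>0$, then for all $z>0$,
$$\mathbb P^\mu(S_t^*\ge z)\le C\exp\big(-(1-\varepsilon)J_{\sigma_f^2+\varepsilon}(z,t)\big).$$

Both bounds also hold under $\mathbb P^x$, with $C$ uniform for $x$ in a compact set.

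**Theorem 3 (exact logarithmic asymptotics).** Assume (C) and $m>0$. Let $f$ be locally bounded, with $\mu(f)=0$ and $f(x)/|x|^\eta\to\ell>0$. Then $\sigma_f>0$. If $t\to\infty$, $z/\sqrt t\to\infty$ and $z^{(1+q)/(1+q+\eta)}=o(t)$, then

$$\log\mathbb P^\mu(S_t\ge z)\sim-J_{\sigma_f^2}(z,t).$$

If also $\log z=o(t)$, the same holds under every $\mathbb P^x$.

Thus neither constant in Theorem 2(b) can be improved. For $\eta>0$ and $z\propto t$, Theorem 3 extends [4] to every dimension, to nonreversible dynamics and to all $q<1$, and it evaluates the constant. At $z\asymp t^{1/(2-\alpha)}$ both terms of $J$ contribute. For even powers $n\ge4$ of the Ornstein–Uhlenbeck process, this proves the transition predicted by Smith [18], at the level of tail probabilities. For i.i.d. sums the function $J$ goes back to Nagaev [16]; see also [5].

**Theorem 4 (discrete observations).** Assume (A) with $q\ge-1$. There is $C$ such that, for all $\Delta\in(0,1]$, $n\ge1$, $p\ge2$ and $f\in\mathcal F_\eta$,
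$$\Big\|\Delta\sum_{k=1}^nf(X_{k\Delta})\Big\|_p\le C\,\Phi(p,n\Delta).$$

Compared with [1, Theorem 3.10], this needs no smoothness of $f$ and has no discretisation error terms.

As in [1], the constants $C$ are not explicit and may depend on $d$. The constant $\kappa$ does not depend on $d$.

The proofs use Khasminskii's cycles [12], truncation in the style of Nagaev, and a blocking argument for lower bounds that I know from de Acosta and Kuelbs [7]. The main new step is Lemma 3. It uses one Lyapunov function while an excursion rises and another while it falls.

## 2. Cycles

Constants $c,C$ may change from line to line. They may depend on the diffusion, on the envelope $g$ and on fixed auxiliary parameters. In Sections 2–4 they are uniform over centred $f$ with $|f|\le g$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

The martingale problem is well posed up to explosion and $X$ is strong Markov [19]. The process killed outside a ball has a continuous, strictly positive transition density [9]. We use the following standard consequences.

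**(S)** For each compact $K$ there is a nonzero measure $\nu$ with $\mathbb P^x(X_s\in\cdot)\ge\nu$ for all $x\in K$ and $s\in[1,2]$. The law of $X_1$ charges every nonempty open set. There is at most one invariant probability measure.

Away from the origin, Itô's formula gives
$$d|X_t|=b_*(X_t)\,dt+d\mathcal N_t,\qquad b_*(x)=\frac{\langle b(x),x\rangle}{|x|}+\frac{\operatorname{tr}a(x)-a_*(x)}{2|x|},$$
where $\mathcal N$ is a martingale with bracket $\int a_*(X_s)\,ds$. Since $q<1$, conditions (A)–(C) are unchanged if $|x|^{q-1}\langle b(x),x\rangle$ is replaced by $|x|^qb_*(x)$.

For $V\in C^2$, put
$$\mathcal HV=\langle b,\nabla V\rangle+\tfrac12\operatorname{tr}(aD^2V)+\tfrac12|\sigma^\top\nabla V|^2.$$
If $V(x)=F(|x|)$, then $\mathcal HV=F'b_*+\frac12a_*(F''+F'^2)$. The process
$$\exp\Big(V(X_t)-V(X_0)-\int_0^t\mathcal HV(X_s)\,ds\Big) \tag{3}$$
is a positive local martingale. We repeatedly use the maximal inequality $\mathbb P(\sup Z\ge y)\le\mathbb EZ_0/y$ for nonnegative supermartingales $Z$.

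**Lemma 1.** Let $K=\{|x|\le\rho_0\}$, with $\rho_0\ge1$ large enough. For any initial law there is a random variable $\mathcal E\ge0$ with $\mathbb P(\mathcal E\ge u)\le e^{-u}$ such that, for all $t$,
$$\langle X_t\rangle^{1-q}+\int_0^t\langle X_s\rangle^{-2q}ds\le C\Big(\langle X_0\rangle^{1-q}+\int_0^t\mathbf 1_K(X_s)\,ds+\mathcal E\Big). \tag{4}$$
In particular, $X$ does not explode.

*Proof.* Take $V=\frac{r}{\lambda(1-q)}\langle x\rangle^{1-q}$. Its radial profile satisfies $F'(\rho)\sim(r/\lambda)\rho^{-q}$ and $F''(\rho)=O(\rho^{-1-q})=o(\rho^{-2q})$. Hence $\limsup|x|^{2q}\mathcal HV\le-r^2/(2\lambda)$, and so $\mathcal HV+c\langle x\rangle^{-2q}\le C\mathbf 1_K$. Let $\mathcal E$ be the logarithm of the supremum of (3) before explosion. ∎

Define
$$T_0=\inf\{s\ge0:X_s\in K\},\qquad T_{k+1}=\inf\{s\ge T_k+1:X_s\in K\},\qquad Y_k=X_{T_k},$$
and let $\mathcal G_k$ be the history up to $T_k$. Each cycle $[T_{k-1},T_k]$ spends time at most $1$ in $K$. By (4), all $T_k$ are finite.

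If $X_0\in K$, write $\langle x\rangle^\gamma\le\langle x\rangle^{(\gamma+2q)_+}\langle x\rangle^{-2q}$ and apply (4). For every $\gamma\ge0$ this gives
$$\sup_{s\le T_1}\langle X_s\rangle^{1-q}\le C(1+\mathcal E),\qquad \int_0^{T_1}\langle X_s\rangle^\gamma ds\le C(1+\mathcal E)^{1+\frac{(\gamma+2q)_+}{1-q}}. \tag{5}$$
In particular, $T_1$ has all moments, uniformly over starting points in $K$.

By (S), the kernel $Q$ of $(Y_k)$ satisfies Doeblin's condition. So $Q^n$ converges uniformly and geometrically in total variation to an invariant law $\pi$. With $\bar T=\mathbb E^\pi T_1\ge1$, we have
$$\mu(h)=\bar T^{-1}\,\mathbb E^\pi\int_0^{T_1}h(X_s)\,ds. \tag{6}$$
Indeed, the right side defines an invariant law. This is because $X_{T_1}\sim\pi$ implies $\mathbb E^\pi\int_u^{T_1+u}h(X_s)\,ds=\mathbb E^\pi\int_0^{T_1}h(X_s)\,ds$ for bounded $h$.

By (5) and (6), $\exp(c\langle x\rangle^{1-q})$ is $\mu$-integrable for small $c$. Hence
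$$\|\langle X_0\rangle^\gamma\|_p\le C_\gamma\,p^{\gamma/(1-q)}. \tag{7}$$

For $k\ge1$, put
$$A_0=\int_0^{T_0}g(X_s)\,ds,\qquad A_k=\int_{T_{k-1}}^{T_k}g(X_s)\,ds,\qquad \xi_k=\int_{T_{k-1}}^{T_k}f(X_s)\,ds.$$
From any time $s<T_1$, the next visit to $K$ occurs by time $T_1$. So (6) and the Markov property give, for nondecreasing $\varphi\ge0$,
$$\mathbb E^\mu\varphi(A_0)\le\mathbb E^\pi[T_1\varphi(A_1)]. \tag{8}$$

**The martingale.** Let $\zeta_k$ be a fixed functional of the $k$-th cycle, with $h(y)=\mathbb E^y\zeta_1$ bounded on $K$. Then $U=\sum_{n\ge0}(Q^nh-\pi(h))$ satisfies $\|U\|_\infty\le C\|h\|_\infty$, and
$$\zeta_k-\pi(h)+U(Y_k)-U(Y_{k-1}) \tag{9}$$
are $(\mathcal G_k)$-martingale differences.

For $\zeta_k=\xi_k$ we have $\pi(h)=0$ by (6). Call the differences (9) $D_k$ in this case, and put $M_n=D_1+\dots+D_n$. Then
$$|D_k|\le A_k+C,\qquad \Big|M_n-\sum_{k=1}^n\xi_k\Big|\le C. \tag{10}$$

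Let $w(y)=\mathbb E^yD_1^2$, which is bounded on $K$ by (5). Put
$$N_t=\min\{n\ge0:T_n>t\},\qquad \Sigma_t=\sum_{k=1}^{N_t}w(Y_{k-1}).$$
Then $N_t$ is a stopping time, $N_t\le t+1$ and $\Sigma_t\le C(t+1)$. By (10),
$$|S_s-M_{N_s}|\le2\max_{0\le k\le t+1}A_k+C\qquad(s\le t). \tag{11}$$

**Lemma 2.**

(a) The limit $\sigma_f^2$ exists and equals $\pi(w)/\bar T$. Also $\sup_{x\in K}\mathbb E^xS_t^2\le C(1+t)$, and $S_t/\sqrt t$ converges in law to $N(0,\sigma_f^2)$, uniformly over starting points in $K$.

(b) For every $\varepsilon>0$ there is $C$ such that, for every initial law, $t>0$ and $u\ge1$,
$$\mathbb P\big(\Sigma_t>(\sigma_f^2+\varepsilon)t+Cu\big)\le Ce^{-u}.$$

*Proof.* (a) All limits in this part hold under $\mathbb P^\mu$, and uniformly under $\mathbb P^x$ for $x\in K$. By (9), $T_n/n\to\bar T$ and $n^{-1}\sum_{k\le n}w(Y_{k-1})\to\pi(w)$ in $L^2$. By monotonicity, $\Sigma_t/t\to\pi(w)/\bar T$ in probability. This ratio is bounded for $t\ge1$, so its expectation converges too.

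We have $\mathbb EM_{N_t}^2=\mathbb E\Sigma_t$. The $A_k$ have bounded fourth moments, so the right side of (11) is $O((1+t)^{1/4})$ in $L^2$. This proves the claims about second moments.

The martingale array $t^{-1/2}D_k\mathbf 1_{\{k\le N_t\}}$ has total conditional variance $\Sigma_t/t$, and its fourth moments sum to $O(1/t)$. The martingale central limit theorem [11, Corollary 3.1] therefore applies along any sequences $x_j\in K$ and $t_j\to\infty$.

(b) Fix a small $\delta>0$. Choose $L$ with $\mathbb E^\pi(T_1\wedge L)\ge\bar T/(1+\delta)$, and put $n=\lceil(1+2\delta)t/\bar T\rceil$. Apply (9) and Azuma's inequality to the bounded variables $(T_k-T_{k-1})\wedge L$ and $w(Y_{k-1})$. Outside an event of probability $Ce^{-ct}$, we get $T_n>t$ and $\sum_{k\le n}w(Y_{k-1})\le n(\pi(w)+\delta)$. Hence
$$\mathbb P(\Sigma_t>(\sigma_f^2+\varepsilon)t)\le Ce^{-ct}.$$
This proves the claim when $u\le ct$. When $u>ct$, we have $\Sigma_t\le C(t+1)\le C'u$ surely. ∎

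## 3. The sharp tail of one cycle

Let $m>0$. We have $m\alpha=(1-q)(1-\alpha)$, and integration by parts gives
$$\int_0^1s^{-q}\sqrt{1-s^m}\,ds=\frac{m}{2(1-q)}\,I=\frac{1-\alpha}{2\alpha}\,I. \tag{12}$$

**Lemma 3.** Let $\kappa'<\kappa$. If $\rho_0$ is large enough, then
$$\sup_{x\in K}\mathbb E^x e^{\kappa'A_1^\alpha}<\infty\qquad\text{and}\qquad\mathbb E^\mu e^{\kappa'A_0^\alpha}<\infty.$$

*Proof.* Fix $0<r_1<r$, $\lambda_1>\lambda$, $\ell_1>\ell$, $\gamma>1$ and $\delta\in(0,1)$. Put
$$c_1=\frac{r_1^2}{2\lambda_1\ell_1},\qquad c_2=\frac{2r_1}{\lambda_1}\int_0^{\gamma^{-2}}s^{-q}\sqrt{1-s^m}\,ds.$$

*Step 1: two Lyapunov functions.* For a height $H\ge\gamma^2\rho_0$, let $\theta=c_1H^{-m}$. For $0<\rho<H$, the equation
$$\tfrac12\lambda_1P^2-r_1\rho^{-q}P+\theta\ell_1\rho^\eta=0$$
has the two positive roots
$$P_\pm(\rho)=\frac{r_1}{\lambda_1}\rho^{-q}\Big(1\pm\sqrt{1-(\rho/H)^m}\Big).$$
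Since $1\pm\sqrt{1-s}\ge s/2$ on $[0,1]$, for $\rho\le H/\gamma$ we have
$$|P_\pm'(\rho)|\le C_\gamma P_\pm(\rho)/\rho,\qquad C_\gamma=|q|+m(1-\gamma^{-m})^{-1/2}.$$

By (A) and $q<1$, we can choose $\rho_0$, independently of $H$, such that for $|x|\ge\rho_0$,
$$b_*(x)+\frac{\lambda_1C_\gamma}{2|x|}\le-r_1|x|^{-q},\qquad a_*(x)\le\lambda_1,\qquad g(x)\le\ell_1|x|^\eta.$$

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $F_\pm(\rho)=\int_0^\rho\chi P_\pm$ and $V_\pm(x)=F_\pm(|x|)$. For $\rho_0\le|x|=\rho\le H/\gamma$,
$$\mathcal HV_\pm+\theta g\le-r_1\rho^{-q}P_\pm+\tfrac12\lambda_1P_\pm^2+\theta\ell_1\rho^\eta=0.$$
On $K$, the functions $V_\pm$ and their first two derivatives are bounded uniformly in $H$. Therefore
$$\mathcal HV_\pm+\theta g\le C\mathbf 1_K\quad\text{on }\{|x|\le H/\gamma\}, \tag{13}$$
with $C$ independent of $H$.

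*Step 2: switching near the top.* Start in $K$. For $j\ge0$ let $R_j=\gamma^j\rho_0$ and
$$\Omega_j=\{R_j\le\max_{s\le T_1}|X_s|<R_{j+1}\}.$$
Take $H=R_{j+2}$, and let $\tau$ be the first time that $|X|=R_j$. Put
$$\Lambda_s=V_+(X_{s\wedge\tau})-V_+(X_0)+V_-(X_s)-V_-(X_{s\wedge\tau}).$$
Use (3) with $V_+$ before $\tau$ and with $V_-$ after $\tau$. By (13), the process
$$\exp\Big(\Lambda_s+\int_0^s(\theta g-C\mathbf 1_K)(X_u)\,du\Big),$$
stopped when $|X|$ reaches $R_{j+1}$, is a supermartingale starting at $1$.

On $\Omega_j$ it is not stopped before $T_1$, and $\tau\le T_1$. Since $X_0,X_{T_1}\in K$, on $\Omega_j$ we have
$$\Lambda_{T_1}\ge F_+(R_j)-F_-(R_j)-C\ge c_2H^{1-q}-C.$$
The cycle spends time at most $1$ in $K$, so the maximal inequality gives
$$\mathbb P^x(\{A_1>y\}\cap\Omega_j)\le C\exp\big(-c_1yH^{-m}-c_2H^{1-q}\big).$$

*Step 3: summing over heights.* By the weighted arithmetic–geometric mean inequality and $m\alpha=(1-q)(1-\alpha)$,
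$$c_1yH^{-m}+(1-\delta)c_2H^{1-q}\ge\kappa_1y^\alpha,\qquad \kappa_1=\Big(\frac{c_1}{\alpha}\Big)^\alpha\Big(\frac{(1-\delta)c_2}{1-\alpha}\Big)^{1-\alpha}.$$
The remaining factors $\exp(-\delta c_2R_{j+2}^{1-q})$ are summable in $j$. Outside $\bigcup_j\Omega_j$ we have $T_1=1$ and $A_1\le C$. Hence
$$\sup_{x\in K}\mathbb P^x(A_1>y)\le Ce^{-\kappa_1y^\alpha}.$$

By (12), as $(r_1,\lambda_1,\ell_1,\gamma,\delta)\to(r,\lambda,\ell,1,0)$,
$$\kappa_1\to\Big(\frac{r^2}{2\alpha\lambda\ell}\Big)^\alpha\Big(\frac{rI}{\alpha\lambda}\Big)^{1-\alpha}=\kappa.$$
Choosing the parameters so that $\kappa_1>\kappa'$ proves the first claim. The second follows from (8) and Hölder's inequality, since $T_1$ has all moments. ∎

## 4. Upper bounds

In Theorem 2 it suffices to bound $\max_{s\le t}S_s$, since we may replace $f$ by $-f$. For the statements under $\mathbb P^x$, enlarge $K$ to contain the starting points, so that $A_0=0$.

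### Proof of Theorem 2(a)

By (5) and (8), $A_0$ has an exponential moment, and the $A_k$ have uniformly bounded conditional exponential moments. So there is $\theta_0=\theta_0(\varepsilon)>0$ such that, for $0<\theta\le\theta_0$,
$$\mathbb E[e^{\theta D_k}\mid\mathcal G_{k-1}]\le1+\tfrac12\theta^2w(Y_{k-1})+C\theta^3\le\exp\big(\tfrac12\theta^2(w(Y_{k-1})+\varepsilon)\big).$$

Put $\bar v=(\sigma_f^2+2\varepsilon)t+Cu$ and $\theta=\min(\theta_0,\sqrt{2u/\bar v})$. By the maximal inequality and Lemma 2(b), outside an event of probability $Ce^{-u}$,
$$\max_{n\le N_t}M_n\le\frac u\theta+\frac{\theta\bar v}2\le\sqrt{2u\bar v}+\frac u{\theta_0}.$$
By a union bound, outside another event of probability $Ce^{-u}$,
$$\max_{k\le t+1}A_k\le C(u+\log(t+2))\le C_\varepsilon u+\varepsilon\sqrt{tu}.$$
Now use (11) and $\sigma_f\le C$, and rename $\varepsilon$. ∎

### Proof of Theorem 2(b)

Let $v=\sigma_f^2+\varepsilon$. Take $\delta>0$ small, with $1/\delta\in\mathbb N$, and let $\kappa'=e^{-2\delta}\kappa$. Choose $K$ so that Lemma 3 holds with some constant larger than $\kappa'$.

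Since $J_v(z,t)\le\min(z^2/(2\varepsilon t),\kappa z^\alpha)$, we may assume that $z$ is large and $t\le z^2$. Put $h=z^{(1-\alpha)/2}$ and
$$G_n=\sum_{k=1}^nD_k\mathbf 1_{\{A_k\le h\}},\qquad B_n=\sum_{k=0}^nA_k\mathbf 1_{\{A_k>h\}}.$$

*Step 1: reduction to $G$ and $B$.* Let $n=N_s$. If $n\ge1$, then $S_s\le A_0+M_{n-1}+A_n+C$. If $n=0$, then $S_s\le A_0$. In both cases (10) yields
$$S_s\le G_n+(1+C/h)B_n+3h+C.$$
For large $z$, the event $\max_{s\le t}S_s\ge z$ thus forces $G_n^++B_n\ge(1-\delta)z$ for some $n\le N_t$. Hence one of the following finitely many events occurs:
$$E_{z'}=\{\exists n\le N_t:\ G_n^+\ge z',\ B_n\ge y\},$$
where $z'\in\{0,\delta z,\dots,(1-2\delta)z\}$ and $y=(1-2\delta)z-z'$.

*Step 2: a joint supermartingale.* For $0\le\theta\le\delta/(2h)$, put
$$L_k=\theta D_k\mathbf 1_{\{A_k\le h\}}+\kappa'A_k^\alpha\mathbf 1_{\{A_k>h\}}.$$
On $\{A_k\le h\}$ we have $|\theta D_k|\le\delta$. Therefore
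$$e^{L_k}\le1+\theta D_k+\tfrac12e^\delta\theta^2D_k^2+\big(|D_k|+e^{\kappa'A_k^\alpha}\big)\mathbf 1_{\{A_k>h\}}.$$
By Lemma 3, the last term has conditional expectation at most $Ce^{-ch^\alpha}\le z^{-2}$. So
$$\exp\Big(\kappa'A_0^\alpha+\sum_{k=1}^n\big(L_k-\tfrac12e^\delta\theta^2w(Y_{k-1})-z^{-2}\big)\Big)$$
is a supermartingale with initial expectation at most $C$.

By Lemma 2(b), there is $C_1$ such that $\bar v=vt+C_1z^\alpha$ satisfies $\mathbb P(\Sigma_t>\bar v)\le Ce^{-\kappa z^\alpha}$. We also have $N_tz^{-2}\le2$ and, since $\alpha<1$,
$$B_n^\alpha\le\sum_{k=0}^nA_k^\alpha\mathbf 1_{\{A_k>h\}}.$$

Choose $\theta=\min(e^{-\delta}z'/\bar v,\ \delta/(2h))$, which is $0$ when $z'=0$. The maximal inequality gives
$$\mathbb P(E_{z'}\cap\{\Sigma_t\le\bar v\})\le C\exp\big(-\theta z'+\tfrac12e^\delta\theta^2\bar v-\kappa'y^\alpha\big)\le C\exp\big(-\tfrac12\theta z'-\kappa'y^\alpha\big).$$

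*Step 3: conclusion.* We have $\bar v\le\max(e^\delta vt,\,Cz^\alpha)$. So for $z'\ge\delta z$,
$$\frac{\theta z'}2\ge\min\Big(e^{-2\delta}\frac{z'^2}{2vt},\ cz^{2-\alpha},\ cz^{(1+\alpha)/2}\Big).$$
The last two entries exceed $\kappa z^\alpha$ for large $z$. Summing over $z'$, including $z'=0$, we obtain
$$\mathbb P\big(\max_{s\le t}S_s\ge z\big)\le C\exp\big(-e^{-2\delta}J_v((1-2\delta)z,t)\big)+Ce^{-\kappa z^\alpha}.$$
Finally, $J_v(sz,t)\ge s^2J_v(z,t)$ for $0<s\le1$, and $J_v(z,t)\le\kappa z^\alpha$. It remains to take $\delta$ with $e^{-2\delta}(1-2\delta)^2\ge1-\varepsilon$. ∎

### Proof of Theorem 1(a)

The class $\mathcal F_\eta$ has the envelope $g=C\langle x\rangle^\eta$. We treat the lines of (2) in turn.

Minkowski's inequality and (7) give $\|S_t^*\|_p\le Ctp^{\eta/(1-q)}$. This is the first line.

When $m>0$, the level $z=\sqrt{2vtu}+(u/\kappa)^{1/\alpha}$ satisfies $J_v(z,t)\ge u$. Integrating the tail bounds of Theorem 2 therefore gives, for either sign of $m$,
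$$\|S_t^*\|_p\le C\big(\sqrt{pt}+p^{1+m_+/(1-q)}\big). \tag{14}$$
This covers the second and fourth lines.

In the third line, $q<0$ and $\vartheta=\eta/(2|q|)\le1$. Hölder's inequality gives
$$S_t^*\le Ct^{1-\vartheta}\Big(\int_0^t\langle X_s\rangle^{-2q}ds\Big)^{\vartheta}.$$
By (4) and (7), the integral has $L^p$ norm at most $C(p+t)\le2Cp$. Hence $\|S_t^*\|_p\le Ct(p/t)^\vartheta$. ∎

### Proof of Theorem 4

Write $\{t\}=t\bmod\Delta$ and $G(x)=\langle x\rangle^{-2q}$, and let $V$ be as in Lemma 1. Since $q\ge-1$, the first two radial derivatives of $G$ are $O(|x|^{-q})$ and $O(|x|^{-1-q})$. The computation in Lemma 1 then shows that, for small $c>0$ and large $K$,
$$\mathcal H(V+csG)+cG\le C\mathbf 1_K\qquad\text{for all }s\in[0,1].$$

The process
$$V(X_t)+c\{t\}G(X_t)+c\Delta\sum_{1\le k\le t/\Delta}G(X_{k\Delta})-C\int_0^t\mathbf 1_K(X_s)\,ds$$
is continuous, because the jumps cancel. By Itô's formula its exponential is a local supermartingale. So (4) also holds with the integral on the left replaced by its Riemann sum, uniformly in $\Delta$. The same is true from any finite stopping time.

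Redefine $T_{k+1}$ as the first time in $K$ at or after the first grid point in $[T_k+1,\infty)$. Put $Y_k=(X_{T_k},\{T_k\})$. By (S), this Markov chain satisfies Doeblin's condition uniformly in $\Delta$. Each cycle spends time at most $2$ in $K$.

Define $\xi_k$ and $A_k$ by Riemann sums over $(T_{k-1},T_k]$, and $A_0$ by the sum over $(0,T_0]$. Put $\beta=1+m_+/(1-q)$. The argument for (5), together with (7) for $A_0$, gives
$$\mathbb E[e^{cA_k^{1/\beta}}\mid\mathcal G_{k-1}]\le C,\qquad\mathbb E^\mu e^{cA_0^{1/\beta}}\le C.$$

Let $S_t^\Delta$ be the Riemann sum of $f$ up to time $t$. By (9) and the martingale strong law, $S^\Delta_{T_k}/T_k$ converges almost surely to $\mathbb E^\pi\xi_1$ divided by the mean cycle length. By Birkhoff's theorem under $\mathbb P^\mu$, this limit has mean $\mu(f)=0$. So $\mathbb E^\pi\xi_1=0$, and (10) and (11) hold for the sampled process.

The proof of Theorem 2 used only (10), (11), the bound $N_t\le t+1$, the exponential moments of the $A_k$, and Lemma 2(b). Replace Lemma 2(b) by $\Sigma_t\le C(t+1)$, replace $\sigma_f^2$ by a large constant, and replace $\kappa$ by a small one. The proof then gives (14) for $S_t^\Delta$. For $t=n\Delta$, the Minkowski and Hölder steps in the proof of Theorem 1(a) apply equally to sums. ∎

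## 5. Lower bounds

In this section (A) and (B) hold, and constants may depend on $f$.

**Lemma 4 (following a radial path).** Let $\psi\in C^1[0,s]$ and $0<h<\min\psi$, with $s\sup a_*\le h^2/4$. Put
$$\Gamma=\int_0^s\ \sup_{x':\,||x'|-\psi(u)|\le h}\frac{(\dot\psi(u)-b_*(x'))^2}{2a_*(x')}\,du.$$
If $|x|=\psi(0)$, then
$$\mathbb P^x\Big(\max_{u\le s}\big||X_u|-\psi(u)\big|<h\Big)\ge\tfrac12e^{-\Gamma-\sqrt{8\Gamma}}.$$

*Proof.* Let $\tau$ be the exit time from this tube, capped at $s$. Up to $\tau$, the process $k_u=(\dot\psi(u)-b_*(X_u))/a_*(X_u)$ is bounded. Define
$$\frac{d\mathbb Q}{d\mathbb P^x}=\exp\Big(\int_0^\tau k\,d\mathcal N-\frac12\int_0^\tau k^2a_*\,du\Big).$$

By Girsanov's theorem, $\tilde{\mathcal N}_u=|X_{u\wedge\tau}|-\psi(u\wedge\tau)$ is a $\mathbb Q$-martingale with bracket at most $h^2/4$. By Doob's inequality, the path leaves the tube with $\mathbb Q$-probability at most $1/4$.

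Moreover, $\log(d\mathbb Q/d\mathbb P^x)\le\int_0^\tau k\,d\tilde{\mathcal N}+\Gamma$. The stochastic integral has second moment at most $2\Gamma$ under $\mathbb Q$, so it exceeds $\sqrt{8\Gamma}$ with $\mathbb Q$-probability at most $1/4$. Thus, with $\mathbb Q$-probability at least $1/2$, the path stays in the tube and $d\mathbb P^x/d\mathbb Q\ge e^{-\Gamma-\sqrt{8\Gamma}}$. ∎

Let $\mathcal A_R=\{2R\le|x|\le3R\}$.

**Lemma 5.** There are $R_0$ and $C_0$ such that, for $R\ge R_0$ and $s>0$,
$$\mu(\mathcal A_R)\ge e^{-C_0R^{1-q}},\qquad \mathbb P^\mu\big(\min_{u\le s}|X_u|\ge R/2\big)\ge e^{-C_0(R^{1-q}+sR^{-2q})}.$$

*Proof.* Let $R\le|x|\le3R$, with $R$ large. Apply Lemma 4 with $h=R/2$ to the linear path from $|x|$ to $5R/2$ of duration $R^{1+q}=o(R^2)$. By (A) and (B), $\Gamma\le CR^{1-q}$. So, with probability at least $e^{-CR^{1-q}}$, the process keeps $|X|\ge R/2$ on $[0,R^{1+q}]$ and ends in $\mathcal A_R$.

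By invariance, $\mu(\mathcal A_R)\ge e^{-CR^{1-q}}\mu(\mathcal A_{R/2})$. Iterate down to a radius in $[R_0/2,R_0)$, where the measure of the annulus is bounded below by (S). The exponents form a geometric series, which gives the first claim.

For the second claim, start in $\mathcal A_R$ and repeat the step above $\lceil sR^{-1-q}\rceil$ times. ∎

**Lemma 6.** Let $f$ be centred, with $|f|\le C\langle x\rangle^\eta$ and $\liminf_{|x|\to\infty}f(x)>0$. Then $\sigma_f>0$. For every $\varepsilon>0$ there is $c>0$ such that
$$\inf_{x\in\mathbb R^d}\mathbb P^x(S_t\ge z)\ge c\exp\Big(-\frac{(1+\varepsilon)z^2}{2\sigma_f^2t}\Big)\qquad\text{for }t\ge1/c,\ 0\le z\le ct.$$

*Proof.* Enlarge $K$ so that $f\ge c_0>0$ outside $K$. By Lemma 5, $T_0$ is unbounded under $\mathbb P^\mu$. By (8) with $g=1$, $T_1$ is unbounded under $\mathbb P^\pi$. Since $D_1\ge c_0(T_1-1)-C$, we get $\pi(w)>0$, that is, $\sigma_f>0$.

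Let $Z$ be standard normal and fix $k>0$. We claim that
$$\liminf_{s\to\infty}\ \inf_{x\in\mathbb R^d}\mathbb P^x(S_s\ge k\sigma_f\sqrt s)\ge\mathbb P(Z\ge k). \tag{15}$$
Condition on $\mathcal G_0$, and note that $S_u\ge c_0u$ for $u\le T_0$. There are three cases.

* If $T_0\ge s$, the event is certain for large $s$.
* If $s^{3/4}\le T_0<s$, Chebyshev's inequality and Lemma 2(a) show that its conditional probability is $1-O(s^{-1/2})$.
* If $T_0<s^{3/4}$, the uniform central limit theorem of Lemma 2(a) bounds it below by $\mathbb P(Z\ge k)-o(1)$.

This proves (15).

Choose $k$ so large that $\mathbb P(Z\ge k)>e^{-(1+\varepsilon)k^2/2}$. Then choose $s_0$ such that the infimum in (15) is at least $e^{-(1+\varepsilon)k^2/2}$ for $s\ge s_0$. Divide $[0,t]$ into
$$n=\lfloor z^2/(k^2\sigma_f^2t)\rfloor+1$$
equal blocks. For small $c$, their length $t/n$ is at least $s_0$.

If each block contributes at least $k\sigma_f\sqrt{t/n}$, then $S_t\ge k\sigma_f\sqrt{nt}\ge z$. By the Markov property, this has probability at least $e^{-(1+\varepsilon)nk^2/2}$, which gives the stated bound. ∎

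### Proof of Theorem 1(b)

Apply Lemma 6 with $\varepsilon=1$ and $z=c\min(t,\sqrt{pt})$. For $t\ge t_0:=1/c$, it gives $\mathbb P^\mu(S_t\ge z)\ge ce^{-Cp}$. Hence
$$\|S_t\|_p\ge c\min(t,\sqrt{pt}). \tag{16}$$
For $t<t_0$, put $n=\lceil t_0/t\rceil$. Stationarity gives $\|S_t\|_p\ge\|S_{nt}\|_2/n\ge ct$. So (16) holds for all $t>0$.

Now let $1\le R\le p^{1/(1-q)}$ and $s=\min(t,pR^{2q})$. We must show that $R^\eta s\le C\|S_t\|_p$. Choose $R_1\ge R_0$ such that $f(x)\ge c|x|^\eta$ for $|x|\ge R_1/2$.

If $R\le R_1$, then $R^\eta s\le C\min(t,p)\le C\min(t,\sqrt{pt})$, and (16) suffices.

If $R>R_1$, Lemma 5 gives $\mathbb P^\mu(S_s\ge cR^\eta s)\ge e^{-2C_0p}$. Given the history up to time $s$, the event $S_t-S_s\ge-C\min(t,1)$ has probability at least $c$. This follows from Lemma 6 with $z=0$ when $t-s\ge t_0$. When $t-s<t_0$, it holds because $f$ is bounded below. Therefore
$$R^\eta s\le C\|S_t\|_p+C\min(t,1),$$
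and (16) absorbs the last term. ∎

### Proof of Theorem 3

Lemma 6 gives $\sigma_f>0$. Write $J=J_{\sigma_f^2}(z,t)$. Then
$$J\ge\min\big(z^2/(8\sigma_f^2t),\,\kappa(z/2)^\alpha\big)\to\infty.$$
The upper bound follows from Theorem 2(b) with $g=|f|$, since $J_{\sigma_f^2+\varepsilon}(z,t)\ge J\sigma_f^2/(\sigma_f^2+\varepsilon)$. We now prove the lower bound.

*Step 1: one large excursion.* We claim that for each $\varepsilon>0$ there is $C$ with the following property. For every $y\ge0$ there is a deterministic time $s(y)$ such that
$$s(y)\le C\big(1+y^{(1+q)_+/(1+q+\eta)}\big),\qquad \mathbb P^\mu(S_{s(y)}\ge y)\ge C^{-1}e^{-(1+\varepsilon)\kappa y^\alpha}. \tag{17}$$
It suffices to prove this for $y\ge y_0$, with $y_0$ large, and to put $s(y)=s(y_0)$ for $y<y_0$.

For $0<\rho\le1$, define
$$\mathcal T(\rho)=\int_\rho^1\frac{v^q\,dv}{r\sqrt{1-v^m}},\qquad \phi(\pm\mathcal T(\rho))=\rho,\qquad I_\rho=\int_\rho^1\frac{v^{\eta+q}\,dv}{\sqrt{1-v^m}}.$$
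The function $\phi$ is even and $C^1$, with $\dot\phi^2=r^2\phi^{-2q}(1-\phi^m)$. Integrating over $[-\mathcal T(\rho),\mathcal T(\rho)]$, we get
$$\int\phi^\eta=\frac{2I_\rho}r,\qquad \int\frac{(\dot\phi+r\phi^{-q})^2}{2\lambda}=\frac r\lambda\int_\rho^1\frac{v^{-q}(2-v^m)}{\sqrt{1-v^m}}\,dv\le\frac{rI}{\alpha\lambda}. \tag{18}$$
In the second integral the cross term vanishes by symmetry, and the last step uses (12).

Fix $\delta\in(0,1/3)$ and let $R\to\infty$. For $x\in\mathcal A_{\delta R}$, apply Lemma 4 with
$$\psi(u)=R\,\phi\big(uR^{-1-q}-\mathcal T(|x|/R)\big),\qquad s=R^{1+q}\big(\mathcal T(2\delta)+\mathcal T(3\delta)\big),\qquad h=R^{(3+q)/4}.$$
Since $q<1$, we have $h=o(R)$ and $s=o(h^2)$. The argument of $\phi$ covers $[-\mathcal T(3\delta),\mathcal T(3\delta)]$ and stays within $[-\mathcal T(2\delta),\mathcal T(2\delta)]$.

Uniformly in the tube, (C) and the hypothesis on $f$ give
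$$b_*=-(r+o(1))\psi^{-q},\qquad a_*=\lambda+o(1),\qquad f=(\ell+o(1))\psi^\eta.$$
By (18), $\Gamma\le(rI/(\alpha\lambda)+o(1))R^{1-q}$. For large $R$, every path in the tube satisfies
$$S_s\ge y:=(1-\delta)\frac{2\ell I_{3\delta}}{r}R^{1+q+\eta}.$$

Lemmas 4 and 5 now give
$$-\log\mathbb P^\mu(S_s\ge y)\le\Big(\frac{rI}{\alpha\lambda}+C_0\delta^{1-q}+o(1)\Big)\Big(\frac{ry}{2(1-\delta)\ell I_{3\delta}}\Big)^\alpha.$$
For small $\delta$ and large $y$, the right side is at most $(1+\varepsilon)\kappa y^\alpha$. This proves (17).

*Step 2: adding a Gaussian deviation.* Let $y$ attain the minimum in $J$. Comparing with the choice $y=z$ gives
$$\frac{(z-y)^2}{2\sigma_f^2t}\le\kappa(z^\alpha-y^\alpha)\le\kappa(z-y)^\alpha.$$
So $z-y\le Ct^{1/(2-\alpha)}=o(t)$. The hypothesis on $z$ gives $s(y)=o(t)$.

Use (17) on $[0,s(y)]$ and Lemma 6 on the remaining interval. By the Markov property,
$$\mathbb P^\mu(S_t\ge z)\ge c\exp\Big(-(1+\varepsilon)\Big[\kappa y^\alpha+\frac{(z-y)^2}{2\sigma_f^2(t-s(y))}\Big]\Big)=e^{-(1+\varepsilon+o(1))J}.$$
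Since $\varepsilon$ is arbitrary, this proves the result under $\mathbb P^\mu$.

*Step 3: a fixed starting point.* Stationarity was used only to start in $\mathcal A_{\delta R}$. Take $R_0$ so large that $f\ge0$ on $\{|x|\ge R_0/2\}$. By (S), under $\mathbb P^x$ the process lies in $\mathcal A_{R'}$ at time $1$ with probability bounded below, uniformly in $R'\in[R_0/2,R_0)$.

For a suitable $R'$, the doubling steps in the proof of Lemma 5 then carry it to $\mathcal A_{\delta R}$ with probability at least $e^{-C_0(\delta R)^{1-q}}$. This takes a deterministic time $O(R^{(1+q)_+}+\log R)=o(t)$. The whole initial segment contributes at least $-C$ to $S_t$. So Steps 1 and 2 give the same lower bound. ∎
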